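\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\TV}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A short proof of cutoff for randomized riffle shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the cutoff theorems of Chen and Saloff-Coste for riffle shuffles with a random number of packs. All of them follow from one elementary estimate, valid for every number of packs, which compares a mixture of riffle shuffles with a randomly shifted normal variable.
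\end{abstract}

\maketitle

\section{Introduction}

This note is about repeated riffle shuffles in which the number of packs is random. To perform an \emph{$m$-shuffle} of $n$ cards, cut the deck into $m$ consecutive packs, choosing the sizes $a_1,\dots,a_m\ge0$ with probability $m^{-n}n!/(a_1!\cdots a_m!)$. Then merge the packs, taking each successive card from a given pack with probability proportional to the current size of that pack. The case $m=2$ is the Gilbert--Shannon--Reeds shuffle. We write $Q_{n,m}$ for the law of an initially ordered deck after an $m$-shuffle, $U_n$ for the uniform law, and $\TV{\nu-\nu'}=\sup_A|\nu(A)-\nu'(A)|$.

Aldous \cite{A} showed that the mixing time of the $2$-shuffle is asymptotic to $\frac32\log_2n$. Bayer and Diaconis \cite{BD} found a closed formula for $Q_{n,m}$. They deduced that the distance to $U_n$ after $\frac32\log_2n+c$ shuffles is $\Psi(2^{-c})+O_c(n^{-1/4})$, where, with $Z$ a standard normal variable,
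\[
 \Psi(x)=P\left(|Z|\le\frac{x}{4\sqrt3}\right),\qquad x\in[0,\infty].
\]
The book \cite{DF} surveys the subject. Other laws for the cut, which require much harder arguments, are treated in \cite{Se,SSW}.

Given a law $p$ on the positive integers, a \emph{$p$-shuffle} is an $m$-shuffle with $m$ drawn from $p$. Let $Q^k_{n,p}$ be the law of the deck after $k$ independent $p$-shuffles. The basic result on this model is the following.

\begin{theorem}[Chen and Saloff-Coste {\cite[Theorem 1.4]{CS}}]\label{T:basic}
Suppose that $\mu=\sum_mp(m)\log m$ is positive and finite, and let $0<\epsilon<1$. Then $\TV{Q^{k_n}_{n,p}-U_n}$ tends to $0$ if $k_n>(1+\epsilon)\frac{3\log n}{2\mu}$, and to $1$ if $k_n<(1-\epsilon)\frac{3\log n}{2\mu}$.
\end{theorem}

The full results of \cite{CS} let $p$ vary with $n$, allow $\mu=\infty$, identify the optimal window, and cover continuous time. We prove all of them. They are stated in Sections \ref{S:disc} and \ref{S:cont}, under the numbers they carry in the arXiv version of \cite{CS}. Each is derived from the next theorem, in which $\mathcal L$ denotes the law of a random variable.

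\begin{theorem}\label{T:gauss}
There is an absolute constant $C$ such that, for every $n$ and every random positive integer $M$ independent of $Z$,
\[
 \Big|\TV{EQ_{n,M}-U_n}-\TV{\mathcal L(Z+\Theta)-\mathcal L(Z)}\Big|\le\frac C{\sqrt n},
 \qquad \Theta=\frac{n^{3/2}}{\sqrt{12}\,M}.
\]
\end{theorem}

The proof in \cite{CS} starts from a local limit theorem for Eulerian numbers and from the asymptotic analysis of \cite{BD}, which locates the point where $Q_{n,m}$ crosses $U_n$ \cite[Lemmas 5.1--5.3, Theorem 5.4]{CS}. That analysis requires $mn^{-3/2}$ to be bounded below, whereas a lower bound for a mixture has to deal with all smaller $m$ at once. The gap is closed by a case-by-case study of the monotonicity of $Q_{n,m}$ in $m$ \cite[Lemmas 5.6, 5.7]{CS}. Continuous time is then handled by verifying the hypotheses afresh for the time-one kernel.

We need none of these steps. The density of $Q_{n,m}$ is a product of $n$ linear factors. Pairing them from the two ends and using $1+y\le e^y$ bounds it by essentially a Gaussian likelihood ratio, for \emph{every} $m$. On typical arrangements this bound is either nearly exact or negligibly small (Lemma \ref{L:key}). An estimate that is pointwise and uniform in $m$ can be averaged over $m$, and Theorem \ref{T:gauss} follows. The rest concerns sums of independent variables and is done for discrete and continuous time together. Apart from Chebyshev's inequality and the law of large numbers, we quote only classical forms of the central limit theorem.

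Several ingredients are borrowed. Lemma \ref{L:formula} is from \cite{BD}, and Lemma \ref{L:key} is a version of \cite[Proposition 1]{BD} with no restriction on $m$. Lemma \ref{L:clt} rests on an identity of Tanny \cite{Ta}, with Stanley's proof \cite{St}. We reprove all of these. The reduction to a random walk, through inequalities of the form \eqref{E:sandwich}, is the strategy of \cite{CS}. Viewing a shuffle as an approximate exponential tilt, and hence as a Gaussian shift, is an instance of Le Cam's local asymptotic normality \cite[Chapter 7]{vdV}. It was used for shelf shuffles by R. Chen and Ottolini \cite{CO} and by Tripathi \cite{Tr}, who obtain errors of order $n^{-1/2}$ for a deterministic number of shelves at the critical scale. What is added here is the uniformity over all $m$, and its use in place of monotonicity.

\section{The cutoff phenomenon}

We use the definitions of \cite{CS}. Consider one shuffling process for each deck size $n$, and let $d_n(t)$ be its total variation distance from $U_n$ at time $t$. Relabelling the cards shows that $d_n(t)$ does not depend on the initial order. Times are nonnegative integers or nonnegative reals, according to the model.

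\begin{definition}\label{D:cut}
The family has a \emph{cutoff with critical time} $t_n>0$ if, for each $\epsilon\in(0,1)$, we have $d_n(k_n)\to0$ whenever $k_n>(1+\epsilon)t_n$ and $d_n(k_n)\to1$ whenever $k_n<(1-\epsilon)t_n$.
\end{definition}

\begin{definition}
Let $b_n=o(t_n)$. For $c\neq0$ put $t(n,c)=t_n+cb_n$, rounded in discrete time up if $c>0$ and down if $c<0$. Set
\[
 \overline f(c)=\limsup_{n\to\infty}d_n(t(n,c)),\qquad
 \underline f(c)=\liminf_{n\to\infty}d_n(t(n,c)).
\]
The family has a \emph{$(t_n,b_n)$ cutoff} if $\overline f(c)\to0$ as $c\to\infty$ and $\underline f(c)\to1$ as $c\to-\infty$. This cutoff is \emph{optimal} if also $\underline f(c)>0$ and $\overline f(-c)<1$ for every $c>0$.
\end{definition}

\section{Cutoffs in discrete time}\label{S:disc}

For each $n$ let $X_n$ be a random positive integer with law $p_n$, and let $d_n(k)=\TV{Q^k_{n,p_n}-U_n}$. Put $\mu_n=E\log X_n$ and, when $\mu_n<\infty$, $\sigma_n^2=\Var(\log X_n)$. We always assume $\mu_n>0$, since otherwise no card ever moves. Except where it is redefined,
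\[
 t_n=\frac{3\log n}{2\mu_n}.
\]
We begin with a deterministic number of packs.

\begin{theorem}\label{T:det}
Let $X_n=m_n\ge2$ be nonrandom. Then, with an absolute implied constant,
\begin{equation}\label{E:profile}
 d_n(k)=\Psi\big(e^{\mu_n(t_n-k)}\big)+O(n^{-1/2})\qquad\text{for all }k\ge0.
\end{equation}
In particular, there is a $(t_n,\mu_n^{-1})$ cutoff.
\end{theorem}

For $m_n=2$ this is the theorem of Bayer and Diaconis, with a smaller error that is uniform in $k$. The next statement spells out the effect of rounding. If $t_n\ge\frac12$, put $\kappa_n=\lfloor t_n+\frac12\rfloor$ and $\delta_n=t_n-\kappa_n$. Otherwise put $\kappa_n=\delta_n=\frac12$.

\begin{theorem}\label{T:round}
Let $X_n=m_n\ge2$ be nonrandom.
\begin{itemize}
\item[(A)] Suppose that $m_n\to\infty$.
\begin{itemize}
\item[(1)] $\inf_{k<\kappa_n}d_n(k)\to1$ and $\sup_{k>\kappa_n}d_n(k)\to0$.
\item[(2)] If $|\delta_n|\mu_n\to\infty$, then $\inf_{k\le t_n}d_n(k)\to1$ and $\sup_{k\ge t_n}d_n(k)\to0$.
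\item[(3)] If $\liminf|\delta_n|\mu_n<\infty$, then $d_n(\kappa_n)$ stays away from $0$ and $1$ along a subsequence, so the conclusion of {\rm(2)} fails.
\item[(4)] If $\delta_n\mu_n\to\lambda\in[-\infty,\infty]$, then $d_n(\lfloor\kappa_n\rfloor)\to\Psi(e^\lambda)$.
\end{itemize}
\item[(B)] Suppose that $(m_n)$ is bounded. Then $t_n\to\infty$, there is an optimal $(t_n,1)$ cutoff, and for each fixed $j\in\mathbb Z$ all limit points of $d_n(\kappa_n+j)$ lie in $(0,1)$.
\end{itemize}
\end{theorem}

We turn to a random number of packs. When $0<\sigma_n<\infty$, set $\xi_n=(\log X_n-\mu_n)/\sigma_n$ and consider the Lindeberg condition
\begin{equation}\label{E:lind}
 E\big[\xi_n^2\mathbf 1_{\{\xi_n^2>\epsilon\mu_n^{-1}\log n\}}\big]\to0\qquad\text{for every }\epsilon>0.
\end{equation}

\begin{theorem}\label{T:window}
Suppose that $\mu_n$ and $\sigma_n$ are finite, and let
\[
 b_n=\frac1{\mu_n}\max\left\{1,\sigma_n\sqrt{\frac{\log n}{\mu_n}}\right\}.
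\]
\begin{itemize}
\item[(1)] If $\sigma_n^2=o(\mu_n\log n)$, there is a $(t_n,b_n)$ cutoff.
\item[(2)] If $\sigma_n>0$ and \eqref{E:lind} holds, there is a $(t_n,b_n)$ cutoff, and it is optimal provided $\inf_nb_n>0$.
\end{itemize}
\end{theorem}

\begin{example}
Part (2) is the statement in \cite{CS}, and part (1) reaches a little further. Let $p_n(\lfloor e^i\rfloor)$ be proportional to $i^{-2}$ for $1\le i\le\log n$. Then $\mu_n\asymp\log\log n$ and $\sigma_n^2\asymp\log n$. Condition \eqref{E:lind} fails \cite[Example 3.5]{CS}, but part (1) gives a cutoff with window $(\log n)(\log\log n)^{-3/2}$.
\end{example}

No moment is needed for the next result. Given $a_n>0$, write
\[
 Y_n=(\log X_n)\mathbf 1_{\{\log X_n\le a_n\}},\qquad \bar Y_n=\min\{\log X_n,a_n\}.
\]

\begin{theorem}\label{T:trunc}
Suppose that, for some sequence $(a_n)$,
\begin{equation}\label{E:trunc}
 a_n=O(\log n),\qquad\frac{(\log n)E\bar Y_n^2}{a_n^2EY_n}\to0,\qquad\frac{\log n}{EY_n}\to\infty.
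\end{equation}
Then there is a cutoff with critical time $\frac{3\log n}{2EY_n}$.
\end{theorem}

\begin{theorem}\label{T:ui}
Suppose that $\mu_n=o(\log n)$ and that, for every $\eta>0$,
\[
 E\big[(\log X_n)\mathbf 1_{\{\log X_n>\eta\log n\}}\big]=o(\mu_n).
\]
Then there is a cutoff with critical time $t_n$.
\end{theorem}

\section{Cutoffs in continuous time}\label{S:cont}

Now let the $p_n$-shuffles occur at the points of a Poisson process of rate one, so that
\[
 d_n(t)=\TV{e^{-t}\sum_{k\ge0}\frac{t^k}{k!}Q^k_{n,p_n}-U_n}.
\]
The rest of the notation is unchanged.

\begin{theorem}\label{T:cdet}
Let $X_n=m_n\ge2$ be nonrandom. There is a cutoff in continuous time if and only if $\log n/\log m_n\to\infty$. In that case there is an optimal $(t_n,\sqrt{t_n})$ cutoff.
\end{theorem}

\begin{theorem}\label{T:cont}
The following hold in continuous time.
\begin{itemize}
\item[(1)] If $\mu_n,\sigma_n\in(0,\infty)$ and \eqref{E:lind} holds, there is an optimal $(t_n,b_n)$ cutoff with
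\[
 b_n=\frac1{\mu_n}\max\left\{1,(\mu_n+\sigma_n)\sqrt{\frac{\log n}{\mu_n}}\right\}.
\]
\item[(2)] If \eqref{E:trunc} holds, there is a cutoff with critical time $\frac{3\log n}{2EY_n}$.
\end{itemize}
\end{theorem}

\section{Technical tools}

Let $\Phi$ be the distribution function of $Z$. Besides the normal approximation to the Poisson law, we quote two facts. In both, $\zeta_1,\zeta_2,\dots$ are i.i.d.\ with mean $0$ and variance $1$.
\begin{itemize}
\item \emph{Berry--Esseen} \cite[Section XVI.5]{F}: for all $k$ and $x$,
\[
 \big|P(\zeta_1+\dots+\zeta_k\le x\sqrt k)-\Phi(x)\big|\le3E|\zeta_1|^3/\sqrt k.
\]
\item \emph{Lindeberg} \cite[Theorem 27.2]{Bi}: if $k$ and the law of $\zeta_1$ depend on $n$, and $E[\zeta_1^2\mathbf 1_{\{\zeta_1^2>\epsilon k\}}]\to0$ for every $\epsilon>0$, then $(\zeta_1+\dots+\zeta_k)/\sqrt k$ converges in law to $Z$.
\end{itemize}

For an arrangement of the cards, let $r-1$ be the number of $i$ such that card $i+1$ lies above card $i$. Thus $r$ is the number of rising sequences. Put
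\[
 h=\frac{n+1}2-r,\qquad w=h\sqrt{\frac{12}n},
\]
and let $f_m=n!\,Q_{n,m}$ be the density of $Q_{n,m}$ with respect to $U_n$.

\begin{lemma}[Bayer and Diaconis]\label{L:formula}
An $m$-shuffle followed by an independent $m'$-shuffle has the law of an $mm'$-shuffle. Moreover,
\begin{equation}\label{E:formula}
 f_m=\frac{n!}{m^n}\binom{m+n-r}{n}=\prod_{i=1}^n\left(1+\frac{i-r}m\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $u_j$ be the pack from which the card in new position $j$ came. Given the pack sizes, each interleaving has probability $a_1!\cdots a_m!/n!$, so the word $u$ is uniform on $\{1,\dots,m\}^n$. The old position $\pi(j)$ of that card is the rank of $(u_j,j)$ in lexicographic order.

Let a second shuffle be described by $u'$ and $\pi'$. Then $\pi(\pi'(j))$ is the rank of $(u_{\pi'(j)},\pi'(j))$, which is the rank of $(u_{\pi'(j)},u'_j,j)$. Since $u$ is independent of $u'$, the pairs $(u_{\pi'(j)},u'_j)$ are independent and uniform on an ordered set of size $mm'$. This proves the first claim.

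For the second, start from the ordered deck and let $v_i$ be the pack containing card $i$. The words producing a given arrangement correspond bijectively to the sequences $1\le v_1\le\dots\le v_n\le m$ with $v_i<v_{i+1}$ whenever card $i+1$ lies above card $i$. There are $r-1$ forced strict inequalities, and hence $\binom{m+n-r}n$ such sequences.
\end{proof}

\begin{lemma}\label{L:clt}
Uniformly over half-lines $I$, we have $U_n(w\in I)=P(Z\in I)+O(n^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\Sigma_1,\dots,\Sigma_n$ be the partial sums of $n$ independent uniform variables on $[0,1)$. Their fractional parts are again independent and uniform. So we get a uniform arrangement by placing card $i$ at the rank of the fractional part of $\Sigma_i$. Card $i+1$ lies above card $i$ exactly when $\lfloor\Sigma_{i+1}\rfloor=\lfloor\Sigma_i\rfloor+1$. Hence $r-1=\lfloor\Sigma_n\rfloor$, and $w$ is within $\sqrt{3/n}$ of the standardized sum $\sqrt{12/n}\,(n/2-\Sigma_n)$. Now apply the Berry--Esseen bound.
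\end{proof}

The next lemma is the heart of the proof. Let $g_\theta(x)=e^{\theta x-\theta^2/2}$, the density of $\mathcal L(Z+\theta)$ with respect to $\mathcal L(Z)$.

\begin{lemma}\label{L:key}
There is an absolute constant $C$ such that, for all large $n$, all $m\ge1$, and all arrangements with $|w|\le\log n$,
\[
 |f_m-g_\theta(w)|\le\frac C{\sqrt n}\big(1+g_\theta(w)\big),\qquad\text{where }\theta=\frac{n^{3/2}}{\sqrt{12}\,m}.
\]
\end{lemma}

\begin{proof}
Put $j_i=i-\frac{n+1}2$, so that $i-r=h+j_i$ and $j_{n+1-i}=-j_i$. Multiplying the factors $i$ and $n+1-i$ of \eqref{E:formula} gives
\[
 f_m^2=\prod_{i=1}^n(1+y_i),\qquad y_i=\frac{2h}m+\frac{h^2-j_i^2}{m^2}.
\]
Since $nh/m=\theta w$ and $\sum_ij_i^2=n(n^2-1)/12$,
\begin{equation}\label{E:Lambda}
 \Lambda:=\frac12\sum_{i=1}^ny_i=\theta w-\frac{\theta^2}2+\frac{\theta^2}2\left(\frac{w^2}n+\frac1{n^2}\right).
\end{equation}
If $m<r$, then $f_m=0$. If $m\ge r$, every factor of \eqref{E:formula} is positive, and we may multiply the inequalities $0<1+y_i\le e^{y_i}$. Thus $f_m\le e^\Lambda$ for every $m$. Clearly also $g_\theta(w)\le e^\Lambda$.

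Suppose that $\theta>n^{1/8}$. As $|w|\le\log n$, \eqref{E:Lambda} gives $\Lambda\le-\theta^2/4$ for large $n$. So $f_m$ and $g_\theta(w)$ are both at most $\exp(-n^{1/4}/4)$.

Suppose that $\theta\le n^{1/8}$. As $|h|,|j_i|\le n/2$,
\[
 |y_i|\le\frac{2\theta|w|+3\theta^2}n=O(n^{-3/4}),\qquad\text{so}\qquad\sum_iy_i^2=O(n^{-1/2}).
\]
For $|y|\le1$, the inequality $1\ge e^y(1-y)$ gives $1+y\ge e^y(1-y^2)$. Therefore
\[
 e^{2\Lambda}\Big(1-\sum_iy_i^2\Big)\le f_m^2\le e^{2\Lambda}.
\]
The last term of \eqref{E:Lambda} is $O(n^{-1/2})$, and we conclude that $f_m=g_\theta(w)(1+O(n^{-1/2}))$.
\end{proof}

\section{Proofs of Theorems \ref{T:gauss}, \ref{T:basic}, \ref{T:det} and \ref{T:round}}

\begin{proof}[Proof of Theorem \ref{T:gauss}]
We may assume that $n$ is large. Let $F=Ef_M$ and $g(x)=Eg_\Theta(x)$. The two distances to be compared are
\[
 \int(1-F)^+\,dU_n\qquad\text{and}\qquad E(1-g(Z))^+.
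\]
Average Lemma \ref{L:key} over $M$. On $\{|w|\le\log n\}$ this gives $|F-g(w)|\le\epsilon(1+g(w))$, with $\epsilon=Cn^{-1/2}\le\frac13$. On this set $(1-F)^+$ and $(1-g(w))^+$ differ by at most $3\epsilon$: this is clear if $g(w)\le2$, and otherwise both vanish. The complement has $U_n$-measure $O(n^{-1/2})$ by Lemma \ref{L:clt}. Hence
\[
 \int(1-F)^+\,dU_n=\int_0^1U_n\big(g(w)<s\big)\,ds+O(n^{-1/2}).
\]
Since $g$ is increasing, each set $\{g<s\}$ is a half-line. By Lemma \ref{L:clt} we may replace $w$ by $Z$ at a cost of $O(n^{-1/2})$, and the integral becomes $E(1-g(Z))^+$.
\end{proof}

The following notation covers both time models. Let $X_{n,1},X_{n,2},\dots$ be independent copies of $X_n$. Let $N_t=t$ in discrete time, and let $(N_t)$ be an independent Poisson process of rate one in continuous time. Put
\[
 T_t=\sum_{i=1}^{N_t}\log X_{n,i},\qquad L=\frac32\log n,\qquad G(x)=\Psi(e^{-x}).
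\]
The function $G$ takes values in $(0,1)$ and decreases from $1$ to $0$. By Lemma \ref{L:formula}, the law of the deck at time $t$ is $EQ_{n,M}$ with $M=e^{T_t}$. Thus Theorem \ref{T:gauss} applies with $\Theta=e^{L-T_t}/\sqrt{12}$. Note also that
\begin{equation}\label{E:shift}
 \TV{\mathcal L(Z+\theta)-\mathcal L(Z)}=\Phi(\theta/2)-\Phi(-\theta/2)=G(x)\quad\text{for }\theta=e^{-x}/\sqrt{12}.
\end{equation}

\begin{proposition}\label{P:sandwich}
In both time models, for all $t$ and all real $x$,
\begin{equation}\label{E:sandwich}
 G(x)P(T_t\le L+x)-\frac C{\sqrt n}\le d_n(t)\le1-(1-G(x))P(T_t\ge L+x)+\frac C{\sqrt n}.
\end{equation}
\end{proposition}

\begin{proof}
By Theorem \ref{T:gauss} it suffices to bound $D=\TV{\mathcal L(Z+\Theta)-\mathcal L(Z)}$. Convexity and \eqref{E:shift} give $D\le EG(T_t-L)$, which yields the upper bound. For the lower bound, take $\theta$ as in \eqref{E:shift} and test on $(-\infty,\theta/2]$. Since $\Theta>0$,
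\[
 D\ge E\big[\Phi(\theta/2)-\Phi(\theta/2-\Theta)\big]\ge G(x)P(\Theta\ge\theta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:basic}]
The sum $T_k$ is nondecreasing in $k$, and $T_k/k\to\mu$ in probability. So, with probability tending to $1$, we have $T_{k_n}\ge L+\epsilon L/2$ in the first case and $T_{k_n}\le L-\epsilon L/2$ in the second. Apply \eqref{E:sandwich} with $x=\pm\epsilon L/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:det}]
Here $T_k-L=\mu_n(k-t_n)$, so \eqref{E:profile} is Theorem \ref{T:gauss} combined with \eqref{E:shift}. For $b_n=\mu_n^{-1}$ we have $b_n/t_n=1/L\to0$. Moreover \eqref{E:profile} gives $\overline f(c)\le G(c)$ for $c>0$ and $\underline f(c)\ge G(c)$ for $c<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:round}]
By \eqref{E:profile}, $d_n(k)$ tends to $1$, tends to $0$, or stays away from both, according as $\mu_n(t_n-k)$ tends to $+\infty$, tends to $-\infty$, or stays bounded. For $k=0$ this quantity is $L$, which tends to $+\infty$.

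For $k\ge1$ we have $|k-t_n|\ge|\delta_n|$. If also $k\neq\kappa_n$, then $k-t_n$ has the sign of $k-\kappa_n$ and modulus at least $\frac12$. This gives (1) and (2). Next, $\mu_n(t_n-\lfloor\kappa_n\rfloor)=\mu_n\delta_n$ when $t_n\ge\frac12$, while both sides are at least $L$ when $t_n<\frac12$. This gives (3) and (4). In case (B), $\mu_n$ lies between two positive constants, so $\mu_n(t_n-k)$ is comparable to $t_n-k$, and all the claims follow.
\end{proof}

\section{Proofs of Theorems \ref{T:window}, \ref{T:cdet} and \ref{T:cont}(1)}

Drop the index $n$ from $\mu_n,\sigma_n,\xi_n$. Let $s=\sigma$ in discrete time and $s=\mu+\sigma$ in continuous time. Then $ET_t=\mu t$, and $v_t=\Var T_t$ equals $t\sigma^2$ or $t(\sigma^2+\mu^2)$ respectively. Put $\beta=\mu b_n=\max\{1,s\sqrt{\mu^{-1}\log n}\}$. In both models
\begin{equation}\label{E:var}
 \tfrac12s^2t\le v_t\le s^2t,\qquad s^2t_n\le\tfrac32\beta^2,\qquad\beta\le1+s\sqrt{t_n}.
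\end{equation}
Also $L=\mu t_n$ and $b_n/t_n=\beta/L$, which tends to $0$ if and only if $s^2=o(\mu\log n)$.

\begin{lemma}\label{L:window}
Suppose that $b_n=o(t_n)$.
\begin{itemize}
\item[(1)] There is a $(t_n,b_n)$ cutoff.
\item[(2)] Suppose also that $(T_t-\mu t)/\sqrt{v_t}$ converges in law to $Z$ whenever $t\sim t_n$, and, in discrete time, that $\inf_nb_n>0$. Then this cutoff is optimal.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $c\ne0$, and let $t=t(n,c)$ and $y=\mu t-L$. Then $y$ has the sign of $c$, and $|y|\ge|c|\beta\ge|c|$.

(1) Since $t=t_n(1+y/L)$, Chebyshev's inequality and \eqref{E:var} give
\[
 P\left(|T_t-\mu t|\ge\frac{|y|}2\right)\le\frac{6\beta^2}{y^2}\left(1+\frac{|y|}L\right)\le\frac6{c^2}+\frac{6\beta}{|c|L}=\frac6{c^2}+o(1).
\]
Outside this event, $T_t-L$ has the sign of $c$ and modulus at least $|c|/2$. So \eqref{E:sandwich} with $x=c/2$ gives $\overline f(c)\le G(c/2)+6/c^2$ for $c>0$, and $\underline f(c)\ge G(c/2)-6/c^2$ for $c<0$.

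(2) There is a constant $A$, depending on $c$, with $|t-t_n|\le Ab_n$ for all large $n$. Hence $t\sim t_n$, and by \eqref{E:var}, $|y|\le A\beta\le A+2A\sqrt{v_t}$ for large $n$. It follows that
\[
 P(T_t\le L+A)\ge P\big(T_t-\mu t\le-2A\sqrt{v_t}\big)\to\Phi(-2A).
\]
In the same way, $\liminf P(T_t\ge L-A)\ge\Phi(-2A)$. Now \eqref{E:sandwich} with $x=\pm A$ gives $\underline f(c)>0$ and $\overline f(c)<1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:window} and \ref{T:cont}(1)]
Theorem \ref{T:window}(1) is Lemma \ref{L:window}(1). It remains to check the hypotheses of that lemma under \eqref{E:lind}.

The first step condenses \cite[Lemma 7.1]{CS}. As $\xi$ is centered and $\xi\ge-\mu/\sigma$, we have $E|\xi|=2E\xi^-\le2\mu/\sigma$. Also $E|\xi|\le1$. So, for every $\epsilon>0$, \eqref{E:lind} gives
\[
 1=E\xi^2\le\sqrt{\frac{\epsilon\log n}\mu}\,\min\left\{1,\frac{2\mu}\sigma\right\}+o(1).
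\]
Therefore $\mu=o(\log n)$ and $\sigma^2=o(\mu\log n)$. Thus $t_n\to\infty$, and $b_n=o(t_n)$ in both models.

Let $t\sim t_n$, $k=\lfloor t\rfloor$, and $V_j=\sum_{i\le j}(\log X_{n,i}-\mu)/\sigma$. By \eqref{E:lind} and Lindeberg's theorem, $V_k/\sqrt t$ converges in law to $Z$. This settles discrete time. In continuous time,
\[
 T_t-\mu t=\sigma V_k+\mu(N_t-t)+\sigma(V_{N_t}-V_k).
\]
The last term is negligible on the scale $\sqrt{v_t}$, because $E(V_{N_t}-V_k)^2=E|N_t-k|\le\sqrt t+1=o(t)$. The variables $V_k/\sqrt t$ and $(N_t-t)/\sqrt t$ are independent and asymptotically standard normal. So $(T_t-\mu t)/\sqrt{t(\sigma^2+\mu^2)}$ converges in law to $Z$ along every subsequence on which $\sigma^2/(\sigma^2+\mu^2)$ converges, and hence along the full sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cdet}]
Here $\sigma=0$, $\mu\ge\log2$ and $T_t=\mu N_t$. If $t_n\to\infty$, then $b_n=\sqrt{2t_n/3}$ for large $n$, and Lemma \ref{L:window} applies by the normal approximation to $N_t$. Replacing $b_n$ by $\sqrt{t_n}$ only rescales $c$.

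Otherwise, pass to a subsequence on which $t_n\le K$ for some constant $K$. We have $T_t=0$ with probability $e^{-t}$, and $T_t\ge2L$ as soon as $N_t\ge2K$. So \eqref{E:sandwich}, with $x=0$ and with $x=L$, shows that $d_n(\tau_n)\to0$ if and only if $\tau_n\to\infty$. In particular $d_n(2\tau_n)\to0$ forces $d_n(\tau_n/2)\to0$, and no sequence $\tau_n$ can be a critical time.
\end{proof}

\section{Proofs of Theorems \ref{T:trunc}, \ref{T:ui} and \ref{T:cont}(2)}

\begin{proof}[Proof of Theorems \ref{T:trunc} and \ref{T:cont}(2)]
We use the usual truncation proof of the weak law. Now let $t_n=L/EY_n$, which tends to infinity by \eqref{E:trunc}. Fix $\epsilon\in(0,1)$ and let $t=(1\pm\epsilon)t_n$, rounded down in discrete time. Let $T'_t$ be $T_t$ with the summands exceeding $a_n$ removed. In both models $ET'_t=tEY_n\sim(1\pm\epsilon)L$, and
\[
 P(T_t'\ne T_t)\le tP(\log X_n>a_n)\le\frac{tE\bar Y_n^2}{a_n^2},\qquad
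 \frac{\Var T_t'}{L^2}\le\frac{tEY_n^2}{L^2}\le\frac{a_n^2}{L^2}\cdot\frac{tE\bar Y_n^2}{a_n^2}.
\]
Both bounds tend to $0$ by \eqref{E:trunc}, so $T_t/L\to1\pm\epsilon$ in probability. Since $T_t$ is nondecreasing in $t$, \eqref{E:sandwich} with $x=\pm\epsilon L/2$ gives the two limits in Definition \ref{D:cut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ui}]
Take $a_n=\log n$. The hypothesis with $\eta=1$ gives $EY_n\sim\mu_n$. For every $\eta>0$,
\[
 \frac{E\bar Y_n^2}{\log n}\le\eta\mu_n+E\big[(\log X_n)\mathbf 1_{\{\log X_n>\eta\log n\}}\big]=(\eta+o(1))\mu_n.
\]
Thus \eqref{E:trunc} holds. Theorem \ref{T:trunc} gives a cutoff whose critical time is asymptotic to $\frac{3\log n}{2\mu_n}$, and Definition \ref{D:cut} is unaffected by passing to an asymptotically equivalent sequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} Aldous, D. {\em Random walks on finite groups and rapidly mixing Markov chains.} Seminar on Probability XVII, 243--297, Lecture Notes in Math. 986, Springer, 1983.

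\bibitem{BD} Bayer, D. and Diaconis, P. {\em Trailing the dovetail shuffle to its lair.} Ann. Appl. Probab. {\bf 2}, 294--313, 1992.

\bibitem{Bi} Billingsley, P. {\em Probability and Measure.} Wiley, 3rd ed., 1995.

\bibitem{CS} Chen, G.-Y. and Saloff-Coste, L. {\em The cutoff phenomenon for randomized riffle shuffles.} Random Structures Algorithms {\bf 32}, 2008. Numbering as in arXiv:math/0701827.

\bibitem{CO} Chen, R. and Ottolini, A. {\em Cutoff in total variation for the shelf shuffle.} Electron. Commun. Probab. {\bf 30}, Paper No. 44, 2025.

\bibitem{DF} Diaconis, P. and Fulman, J. {\em The Mathematics of Shuffling Cards.} American Mathematical Society, 2023.

\bibitem{F} Feller, W. {\em An Introduction to Probability Theory and Its Applications, Vol.~II.} Wiley, 2nd ed., 1971.

\bibitem{Se} Sellke, M. {\em Cutoff for the asymmetric riffle shuffle.} Ann. Probab. {\bf 50}, 2244--2287, 2022.

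\bibitem{SSW} Sellke, M., Shi, J. and Wang, J. {\em Universality of cutoff for riffle shuffling.} arXiv:2510.22783, 2025.

\bibitem{St} Stanley, R. P. {\em Eulerian partitions of a unit hypercube.} In Higher Combinatorics (M. Aigner, ed.), 49, Reidel, 1977.

\bibitem{Ta} Tanny, S. {\em A probabilistic interpretation of Eulerian numbers.} Duke Math. J. {\bf 40}, 717--722, 1973.

\bibitem{Tr} Tripathi, R. {\em Cutoff for asymmetric shelf shuffle.} arXiv:2606.18039, 2026.

\bibitem{vdV} van der Vaart, A. W. {\em Asymptotic Statistics.} Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
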